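\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bd}{{\mathbf d}}

\begin{document}

\begin{abstract}
We prove that a Hirota bilinear equation with irreducible non-homogeneous symbol passes the Painlev\'e test if and only if it has $N$-soliton solutions for all $N$. For the principal branch of the test, the same holds in a wider class of scalar equations for a tau-function. We also characterize the test by the deformations of polynomial tau-functions, and we find a Lax pair for Hietarinta's equation.
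\end{abstract}
\title{The Painlev\'e test and the existence of multi-soliton and polynomial tau-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{Hir} R.\,Hirota obtained the $N$-soliton solutions of the KdV equation from a polynomial $\tau$ in $N$ exponentials that satisfies a bilinear equation. M.\,Sato and the Kyoto school explained this: the tau-functions of hierarchies of KP type form group orbits, and solitons are produced from the vacuum by vertex operators \cite{Sato}, \cite{JM}. By taking modes of products of vertex operators, V.\,Kac, N.\,Rozhkovskaya and J.\,van de Leur \cite{KRL} described all polynomial tau-functions of the KP, BKP and $s$-component KP hierarchies. These constructions start from a known hierarchy. A prior question is which equations have such tau-functions at all.

Two criteria have been used for forty years to answer it. Hirota's criterion asks for $N$-soliton solutions for every $N$. The Painlev\'e test \cite{ARS}, \cite{WTC} asks that the expansion of the general solution near a movable singularity be free of branching. The relation between them was studied in \cite{GRTW} and \cite{NTZ}. J.\,Hietarinta \cite{H87} searched by computer for bilinear equations with three-soliton solutions, and the equations he found pass the Painlev\'e test \cite{GRH}. The criteria have long been expected to agree, see \cite[Section 3.3]{H97}, but to our knowledge the evidence has been case by case. The neighbouring question of how many solitons must be tested is studied in \cite{NY}, \cite{Shi1}, \cite{Shi2}; we do not use results on it.

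In this paper we prove that the two criteria are equivalent. Consider a bilinear equation $P(D)\,\tau\cdot\tau=0$, of any order and in any number of variables, with $P$ irreducible and not homogeneous. We show that the following conditions are equivalent (Theorems \ref{main} and \ref{branches}):
\begin{enumerate}
\item the equation has $N$-soliton solutions for all $N$;
\item the expansion at a simple zero of $\tau$ exists, with the full number of arbitrary functions;
\item the equation passes the Painlev\'e test on all of its branches.
\end{enumerate}
If the equation has a linear solution with non-characteristic zero set, as the KP and BKP equations do, then they are also equivalent to the following one (Theorem \ref{poly}):
\begin{enumerate}[resume]
\item the polynomial deformations of this solution are unobstructed.
\end{enumerate}
The equivalence of (1) and (2) is proved for a larger class of equations, which need not be bilinear. It contains the KdV, fifth order KdV and Kaup--Kupershmidt equations. We also give a Lax pair for the one equation of Hietarinta's list for which \cite[Section 4.1]{H97} records that none was known. Our results concern scalar equations and the Painlev\'e \emph{test}, which is a formal condition. We do not prove that solutions are globally meromorphic.

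The proofs treat $N-1$ of the solitons as a formal perturbation of the remaining one. The coefficients of this perturbation satisfy Fuchsian ordinary differential equations, whose movable singular points are the zeros of the one-soliton tau-function. The Painlev\'e test says that the coefficients are regular at these zeros, and this forces them to be polynomials. Conversely, soliton perturbations are numerous enough to detect any obstruction in the test. The idea of testing the higher variational equations along a particular solution is that of the perturbative Painlev\'e analysis of \cite{CFP}.

Section \ref{S2} contains the definitions. The main theorem is proved in Section \ref{S3}. The other branches of a bilinear equation are treated in Section \ref{S4}, polynomial tau-functions in Section \ref{S5}, and Hietarinta's equation in Section \ref{S6}.

We write $\bZ_+=\{0,1,2,\dots\}$, and $P_k$ for the homogeneous part of degree $k$ of a polynomial $P$. A point of a variety is called \emph{general} if it lies outside a countable union of proper subvarieties.

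\section{Soliton series and singular expansions: overview}\label{S2}

\subsection{Equations for a tau-function}
Let $x=(x_1,\dots,x_d)$, $d\ge2$, and $w=\log\tau$. We consider equations with constant coefficients
\begin{equation}\label{eq}
\cE(w):=P(\partial)w+Q(w)=0 .
\end{equation}
Here $P$ is a polynomial of degree $n$ without terms of degree less than $2$, and $Q(w)$ is a polynomial in the derivatives $\partial^\alpha w$, $|\alpha|\ge2$. Each monomial of $Q$ has at least two factors and at most $n$ differentiations in total. After multiplication by a power of $\tau$, equation \eqref{eq} becomes a homogeneous polynomial equation for $\tau$. Its non-zero solutions are called \emph{tau-functions}.

The main example is the \emph{bilinear equation} with an even symbol $P$, $P(0)=0$:
\begin{equation}\label{bil}
P(D)\,\tau\cdot\tau:=P(\partial_h)\,\tau(x+h)\tau(x-h)\big|_{h=0}=0 .
\end{equation}
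Its left-hand side equals $2\tau^2\cE(\log\tau)$ with $\cE$ as in \eqref{eq}. Another example is the fifth order KdV equation
\[
w_{xt}+w_{xxxxxx}+20w_{xx}w_{xxxx}+10w_{xxx}^2+40w_{xx}^3=0 .
\]

\begin{definition}
Equation \eqref{eq} is \emph{non-degenerate} if there is an irreducible non-homogeneous polynomial $P^\flat$ such that either $P=P^\flat$, or $P=\ell P^\flat$ for a linear form $\ell$ and the equation involves $w$ only through $\ell(\partial)w$.
\end{definition}

The second case covers evolution equations such as KdV. In that case, multiplication by $\exp(\varepsilon e^{q\cdot x})$ preserves tau-functions whenever $\ell(q)=0$. In both cases we put $V=\{P^\flat=0\}\subset\bC^d$. This irreducible hypersurface contains $0$ and is not a cone. Hence it is not a hyperplane, and no non-zero homogeneous polynomial vanishes on it.

\subsection{The $N$-soliton series}
For $p_1,\dots,p_N\in V$ let $z_i=e^{p_i\cdot x}$, treated as independent variables. For $m\in\bZ_+^N$ write $m\cdot p=\sum m_ip_i$ and $|m|=\sum m_i$.

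\begin{lemma}\label{series}
Let \eqref{eq} be non-degenerate and let $(p_1,\dots,p_N)\in V^N$ be general. Then $P(m\cdot p)\neq0$ for $|m|\ge2$. For any constants $c_i$ there is a unique tau-function $1+\sum c_iz_i+\cdots$ in $\bC[[z_1,\dots,z_N]]$.
\end{lemma}
\begin{proof}
If $m$ has two non-zero entries, then the map $p\mapsto m\cdot p$ from $V^N$ to $\bC^d$ is dominant, because $V$ is not a hyperplane. If $m\cdot p=kp_i$ with $k\ge2$, we use that $P^\flat(k\xi)$ is not a multiple of $P^\flat(\xi)$. This proves the first claim. For $w=\sum w_mz^m$, the coefficient of $z^m$ in $\cE(w)$ is $P(m\cdot p)w_m$ plus a polynomial in earlier coefficients. This proves the second.
\end{proof}

Denote by $\tau_N$ the series with all $c_i=1$. Its coefficients are rational functions on $V^N$. We say that the equation \emph{has $N$-soliton solutions} if $\tau_N$ is a polynomial. For a bilinear equation $\tau_1=1+z_1$.

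\subsection{The Painlev\'e test}\label{test}
Write $x=(s,y)$ with $s=x_1$. A \emph{coefficient ring} is a commutative $\bC$-algebra $R$ with commuting derivations $\partial_{y_1},\dots,\partial_{y_{d-1}}$. An example is the ring $\cO$ of holomorphic germs at $y=0$. For $f\in R$ put
\[
\varphi=s-f,\qquad \xi=(1,-\nabla f),
\]
and call $f$ \emph{non-characteristic} if $P_n(\xi)$ is invertible. The expansion
\begin{equation}\label{wtc}
w=\log\varphi+\sum_{k\ge0}w_k\varphi^k,\qquad w_k\in R,
\end{equation}
describes a simple zero of $\tau$. Substitution gives
\begin{equation}\label{rec}
\varphi^n\cE(w)=b(\xi)+\sum_{k\ge1}\bigl(\rho(k,\xi)\,w_k+G_k\bigr)\varphi^k .
\end{equation}
The polynomials $b$ and $\rho$ come from the terms of $\cE$ with exactly $n$ differentiations, and are homogeneous of degree $n$ in $\xi$. As a polynomial in $k$, $\rho$ has leading term $P_n(\xi)k^n$, and $\rho(0,\xi)=0$. Further, $G_k$ is a differential polynomial in $\nabla f,w_0,\dots,w_{k-1}$. It has weight at most $k$ if $w_j$ and its derivatives are given weight $j$.

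The first two conditions of the test \cite{WTC} are:
\begin{enumerate}[label=(P\arabic*)]
\item $b=0$;
\item $\rho(k,\xi)=P_n(\xi)(k+1)\prod_{r\in\Gamma}(k-r)$, where $\Gamma\subset\bZ_+$ is a set of $n-1$ elements.
\end{enumerate}
When they hold, we call the $n$-tuple $(f,(w_r)_{r\in\Gamma})$ the \emph{data} of \eqref{wtc}. By \eqref{rec}, a solution is determined by its data. For $r\in\Gamma\setminus\{0\}$, let $C_r$ be the result of eliminating from $G_r$ all $w_k$ with $k\notin\Gamma$. It is a polynomial in the data, their derivatives and $P_n(\xi)^{-1}$. The last condition is:
\begin{enumerate}[label=(P\arabic*),start=3]
\item all $C_r$ vanish identically.
\end{enumerate}

\begin{definition}
Equation \eqref{eq} \emph{passes the Painlev\'e test} if (P1)--(P3) hold.
\end{definition}

In that case, arbitrary data in any coefficient ring, with $f$ non-characteristic, define a solution. The test is not affected if $s$ is replaced by another linear function that forms a coordinate system with $y$.

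We shall use the Weierstrass preparation theorem as follows. Let $R$ be complete with respect to a differential ideal $I$, and let $\tau\in R[[s]]$ have a simple zero at $s=0$ modulo $I$. Then $\tau$ is the product of a unit and of $s-f$, with $f\in I$. In all the rings used below this unit has a logarithm, so $\log\tau$ has the form \eqref{wtc}.

We shall also use two facts about a linear ordinary differential equation with meromorphic right-hand side at a regular singular point. Its formal Laurent series solutions converge, and all its solutions have at most power growth.

\subsection{Perturbations of a plane solution}
Let $\tau^0(s)$ be a holomorphic tau-function that depends only on $s$ and has a simple zero at $s_0$. Assume that $P_n(e)\ne0$, where $e=(1,0,\dots,0)$. The substitution $w=\log\tau^0+\varepsilon e^{\kappa\cdot y}v(s)$, $\varepsilon^2=0$, gives a linear equation $L_\kappa v=0$ of order $n$. It has a regular singularity at $s_0$, with indicial polynomial $\rho(k,e)$.

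If $\tau^0+\varepsilon\sigma$ is a holomorphic solution modulo $\varepsilon^2$, let $\bd(\sigma)\in\cO^n$ be the coefficient of $\varepsilon$ in its data. Put $\Lambda_M=\bC[\varepsilon_1,\dots,\varepsilon_M]/(\varepsilon_1^2,\dots,\varepsilon_M^2)$.

\begin{lemma}\label{key}
Assume \textup{(P1)} and \textup{(P2)}.
\begin{enumerate}[label=\alph*)]
\item If \textup{(P3)} holds, then all solutions of $L_\kappa v=0$ are meromorphic at $s_0$, with at most a simple pole.
\item If \textup{(P3)} fails, then for some $M\ge1$ there is a non-zero $M$-linear form $\Phi$ on $\cO^n$, depending on finitely many Taylor coefficients, with the following property. Whenever there is a holomorphic $\Lambda_M$-valued solution $\tau^0+\sum\varepsilon_i\sigma_i+\cdots$, one has $\Phi(\bd(\sigma_1),\dots,\bd(\sigma_M))=0$.
\item Let $\Phi$ be any $M$-linear form on $\cO^n$ that depends on finitely many Taylor coefficients. Suppose that, for general $(\kappa_1,\dots,\kappa_M)$, each $L_{\kappa_i}$ has a basis of solutions with at most simple poles, and that $\Phi(\bd(\sigma_1),\dots,\bd(\sigma_M))=0$ whenever each $\sigma_i$ equals $e^{\kappa_i\cdot y}v_i\tau^0$ for a vector $v_i$ of that basis. Then $\Phi=0$.
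\end{enumerate}
\end{lemma}
\begin{proof}
a) Take $R=\bC[\varepsilon]/(\varepsilon^2)$ with $\partial_y\varepsilon=\kappa\varepsilon$, and add to the data of $\tau^0$ an arbitrary vector of $\varepsilon\bC^n$. This gives $n$ independent formal solutions with at most simple poles, and they converge.

b) Let $C_r\neq0$. It is a rational function of finitely many jet coordinates, regular at the data of $\tau^0$. So its Taylor series at this point is non-zero. The constant term vanishes, because $\tau^0$ is a solution. Let $M$ be the lowest degree that occurs, and let $\Phi$ be the polarization of the part of degree $M$. The data of a $\Lambda_M$-valued solution satisfy $C_r=0$. The coefficient of $\varepsilon_1\cdots\varepsilon_M$ in this relation, at $y=0$, is $M!\,\Phi(\bd(\sigma_1),\dots,\bd(\sigma_M))$.

c) We have $\bd(e^{\kappa\cdot y}v\tau^0)=e^{\kappa\cdot y}a(v)$ with $a(v)\in\bC^n$. The linear map $a$ is injective, so it takes a basis to a basis. Hence $\Phi(e^{\kappa_1\cdot y}a_1,\dots,e^{\kappa_M\cdot y}a_M)=0$ for all $a_i\in\bC^n$ and general $\kappa_i$. This expression is polynomial in the $\kappa_i$, so it vanishes identically. Differentiating at $\kappa_i=0$, we see that $\Phi$ vanishes on all monomials in $y$.
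\end{proof}

\section{Multi-soliton tau-functions}\label{S3}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let \eqref{eq} be non-degenerate, and suppose that $T=\tau_1$ is a polynomial with simple roots for general $p\in V$. Then the following conditions are equivalent.
\begin{enumerate}[label=\alph*)]
\item The equation passes the Painlev\'e test.
\item The equation has $N$-soliton solutions for all $N$.
\end{enumerate}
If they hold, then $\tau_N$ has degree at most $\deg T$ in each variable.
\end{theorem}

\begin{proof}
Fix a general $p\in V$. Then $P_n(p)\neq0$, and we may take $s=p\cdot x$. Put $z=e^s$ and $\tau^0=T(z)$. We write covectors as $q=(\lambda,\kappa)$, so that $q\cdot x=\lambda s+\kappa\cdot y$.

\smallskip
\emph{a) implies b).} Let $(p,q_1,\dots,q_M)\in V^{M+1}$ be general, $q_i=(\lambda_i,\kappa_i)$. Expand the corresponding series as
\[
\tau_{M+1}=\sum_{m\in\bZ_+^M}t_m(z)\,e^{(m\cdot q)\cdot x},\qquad
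\log\tau_{M+1}=\sum_{m\in\bZ_+^M}u_m(z)\,e^{(m\cdot q)\cdot x},
\]
with $t_m,u_m\in\bC[[z]]$ and $t_0=T$. We prove by induction on $|m|$ that $t_m$ is a polynomial of degree at most $\deg T$. By symmetry in the $M+1$ solitons, this gives b) and the degree bound.

Let $m\neq0$, and assume the claim for $|m'|<|m|$. Then the $u_{m'}$ with $0<|m'|<|m|$ are rational functions, bounded at $\infty$, with poles only at the roots of $T$. The same is true of $t_m/T-u_m$. With $\theta=z\partial_z$, the coefficient of $e^{(m\cdot q)\cdot x}$ in \eqref{eq} is
\begin{equation}\label{ode}
\Bigl(P(m\cdot q+\theta p)+\sum_{j\le n-2}a_j(z)\theta^j\Bigr)u_m=h(z).
\end{equation}
The $a_j$ are polynomials without constant term in the functions $\theta^i\log T$, $i\geq2$. So they are rational and vanish at $0$ and $\infty$. The function $h$ is rational and bounded at $\infty$. All these functions have poles only at the roots of $T$, and the coefficient of $\theta^n$ is $P_n(p)\ne0$. Thus \eqref{ode} is Fuchsian, with singular points at $0$, $\infty$ and the roots of $T$. In particular $u_m$ converges near $0$.

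We claim that every branch of $t_m$ is holomorphic at every root $e^{s_0}$ of $T$. Let
\[
R=\bC[[\varepsilon_1,\dots,\varepsilon_M]],\qquad \partial_y\varepsilon_i=\kappa_i\varepsilon_i,
\]
with maximal ideal $\fm$, and identify $e^{q_i\cdot x}$ with $\varepsilon_ie^{\lambda_is}$. By induction, $\tau_{M+1}$ modulo $\fm^{|m|}$ is a solution that is holomorphic at $s_0$. So it has data in $R/\fm^{|m|}$. Lift these data to $R$. By the Painlev\'e test they define a solution $\tilde\tau\in R[[s-s_0]]$. It is congruent to $\tau_{M+1}$ modulo $\fm^{|m|}$, because solutions are determined by their data.

The coefficient of $\varepsilon^m$ in $\log\tilde\tau$ therefore gives a formal, hence convergent, solution $\tilde u$ of \eqref{ode}, for which the corresponding coefficient $\tilde t$ of $\tilde\tau$ is holomorphic at $s_0$. For any branch of $u_m$, the function $e^{(m\cdot\lambda)s}(u_m-\tilde u)$ is annihilated by $L_{m\cdot\kappa}$. By Lemma \ref{key} a) it has at most a simple pole. Hence $t_m=\tilde t+T\cdot(u_m-\tilde u)$ is holomorphic at $s_0$, as claimed.

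It follows that the series $t_m$ has infinite radius of convergence. Since $\infty$ is a regular singular point, $t_m$ is a polynomial and $u_m$ is rational. Suppose that $u_m\sim cz^j$ at $\infty$, with $j\ge1$ and $c\ne0$. By Lemma \ref{series}, $P(m\cdot q+jp)\neq0$, so the left-hand side of \eqref{ode} is unbounded. This contradicts the boundedness of $h$. So $u_m$ is bounded at $\infty$, and $\deg t_m\le\deg T$.

\smallskip
\emph{b) implies a).} Let $s_0$ be a zero of $\tau^0$. For general $\kappa$, the polynomial $P(\lambda,\kappa)$ has $n$ distinct roots $\lambda$. To each of the corresponding covectors $q$ we attach an entire function $\sigma_q$ such that $\tau^0+\varepsilon\sigma_q$ is a solution modulo $\varepsilon^2$. If $q\in V$, it is the part of the polynomial $\tau_2$, formed with $(p,q)$, that is linear in $e^{q\cdot x}$. If $\ell(q)=0$, it is $e^{q\cdot x}\tau^0$. In both cases
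\[
\sigma_q/\tau^0=e^{\kappa\cdot y}v_q(s),\qquad v_q=e^{\lambda s}\bigl(1+O(e^s)\bigr)\quad\text{as }\operatorname{Re}s\to-\infty,
\]
where the last factor is a rational function of $e^s$. The exponents $\lambda$ are distinct, so the $v_q$ form a basis of solutions of $L_\kappa v=0$. They have at most simple poles at $s_0$.

The orders at $s_0$ of the non-zero elements of an $n$-dimensional space of meromorphic germs take $n$ distinct values. Hence $\rho(k,p)$ has $n$ distinct integer roots, all $\ge-1$. One of them is $-1$, because $\partial_s\log\tau^0$ is annihilated by $L_0$. Also $b(p)=0$, because $\tau^0$ is a solution. There are only countably many sets of integer roots, so (P1) and (P2) hold, with one set $\Gamma$, on a Zariski dense subset of $V$. These identities are homogeneous in $\xi$, so they hold everywhere.

Suppose that (P3) fails, and let $\Phi$ be the form of Lemma \ref{key} b). Take general $\kappa_1,\dots,\kappa_M$ and any $q_i=(\lambda_i,\kappa_i)$ with $P(q_i)=0$. The projection $q\mapsto\kappa$ is finite on $V$, so $p$ and those $q_i$ that lie on $V$ form a general tuple. In the multi-soliton polynomial of this tuple, replace $e^{q_i\cdot x}$ by $\varepsilon_ie^{q_i\cdot x}$. For the remaining $q_i$, multiply by $\exp(\varepsilon_ie^{q_i\cdot x})$. The result is an entire $\Lambda_M$-valued solution $\tau^0+\sum\varepsilon_i\sigma_{q_i}+\cdots$. Hence $\Phi(\bd(\sigma_{q_1}),\dots,\bd(\sigma_{q_M}))=0$. By Lemma \ref{key} c) we get $\Phi=0$, a contradiction.
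\end{proof}

\subsection{Remarks and corollaries}\label{rc3}
\begin{enumerate}[label=\alph*)]
\item Condition a) is a finite computation, whereas b) is an infinite sequence of identities. Condition b) does not involve coordinates, so for these equations the test does not depend on the choice of linear coordinates.
\item The proof that a) implies b) works for any $P$ and any non-conical irreducible component $V$ of $\{P=0\}$, provided that Lemma \ref{series} and the hypothesis on $T$ hold for $V$.
\item For a bilinear equation the hypothesis on $T$ is automatic, and b) says that Hirota's formula
\begin{equation}\label{hirota}
\tau_N=\sum_{I\subset\{1,\dots,N\}}\ \prod_{\substack{i<j\\ i,j\in I}}A_{ij}\prod_{i\in I}z_i,\qquad A_{ij}=-\frac{P(p_i-p_j)}{P(p_i+p_j)},
\end{equation}
gives a solution for all $N$. Indeed, by the degree bound $\tau_N=\tau_{N-1}+z_1\beta$, where $\tau_{N-1}$ and $\beta$ depend on $z_2,\dots,z_N$. The coefficient of $z_1^2$ in \eqref{bil} shows that $\beta=1+\sum_{j>1}A_{1j}z_j+\cdots$ is a tau-function. By Lemma \ref{series}, $\beta=\tau_{N-1}(A_{12}z_2,\dots,A_{1N}z_N)$, and \eqref{hirota} follows by induction.
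\end{enumerate}

\section{The other branches of a bilinear equation}\label{S4}

In this section $P$ is any even polynomial of degree $n\ge4$ with $P(0)=0$.

\subsection{Exponents}
Define $c_m(j)$ by $D_s^n\,s^m\cdot s^j=c_m(j)s^{m+j-n}$. Since $(s+h)^m(s-h)^m=(s^2-h^2)^m$, we have $c_m(m)=\pm n!\binom{m}{n/2}$. So a leading behaviour $\tau\sim\varphi^m$ with $m\ne0$ is possible only for $m=1,\dots,n/2-1$. These are the \emph{branches} of the equation. For such $m$, the Leibniz rule gives
\begin{equation}\label{cm}
c_m(j)=j(j-1)\cdots(j-n+m+1)\,K_m(j-2n+m),
\end{equation}
where $K_m(t)$ is $m!$ times the coefficient of $h^m$ in $(1-h^2)^n(1+h)^t$.

For $m=1$ we have $K_1(t)=t$ and $\rho(k,\xi)=P_n(\xi)c_1(k+1)$. Thus (P1) and (P2) hold, with $\Gamma=\{0,\dots,n-3\}\cup\{2n-2\}$. Since $\tau^2\cE$ is regular at $\varphi=0$, the test of Section \ref{test} reduces to the single identity $C_{2n-2}=0$.

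We say that the branch $m$ \emph{passes the test} if the following two conditions hold. First, $c_m$ has $n$ distinct roots, all in $\bZ_+$. Second, for every non-characteristic $f\in\cO$ there is a formal solution $\sum_{j\ge m}a_j\varphi^j$ in which the coefficients $a_j\in\cO$ with $c_m(j)=0$ are prescribed arbitrarily, subject to $a_m(0)\neq0$.

\subsection{Splitting a multiple zero}

\begin{theorem}\label{branches}
Suppose that the bilinear equation \eqref{bil} satisfies $C_{2n-2}=0$. Then
\begin{enumerate}[label=\alph*)]
\item every branch passes the test;
\item $n\le6$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) We split the zero of order $m$ into $m$ simple zeros. In the coordinates $(\varphi,y)$, the left-hand side of \eqref{bil} is $P_n(\xi)D_\varphi^n\,\tau\cdot\tau$ plus bilinear terms with coefficients in $\cO$ and fewer than $n$ derivatives in $\varphi$. Put $\varphi=\delta S$, multiply the equation by $\delta^n$, and look for a solution
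\[
\tau=\sum_{k\ge0}\delta^k\sigma_k,\qquad \sigma_0=a_m\,(S^m-1),\qquad \sigma_k\in\cO[S],\quad\deg\sigma_k\le m+k .
\]
The equation holds modulo $\delta$, because $2m<n$. At order $\delta^k$ it reads
\begin{equation}\label{Lk}
L\sigma_k=h_k,\qquad L\sigma:=D_S^n\,(S^m-1)\cdot\sigma .
\end{equation}
If $\sigma_0,\dots,\sigma_{k-1}$ are as required, then $h_k\in\cO[S]$ has degree at most $2m+k-n$. The operator $L$ is Fuchsian, and its finite singular points are the roots $\zeta$ of $S^m-1$. Moreover $LS^j=c_m(j)S^{j+m-n}+{}$(terms of lower degree).

Near $\zeta$ consider the series
\[
\tau=(S-g)\exp\sum_{j\geq0}W_j(S-g)^j,\qquad g\in\zeta+\delta\,\cO[[\delta]],\quad W_j\in\cO[[\delta]].
\]
Up to a constant factor, this is the expansion \eqref{wtc} over the ring $\cO((\delta))$, with $f+\delta g$ in place of $f$ and $w_j=\delta^{-j}W_j$. Since $G_j$ has weight at most $j$, the $j$-th relation of \eqref{rec}, multiplied by $\delta^j$, contains no negative powers of $\delta$. So arbitrary data $(g,(W_r)_{r\in\Gamma})$ of the above form define a solution with all $W_j\in\cO[[\delta]]$. Also, a solution modulo $\delta^k$ is determined by its data modulo $\delta^k$.

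This has two consequences. Varying the data of $\sigma_0$ at order $\delta$, we see that $L\sigma=0$ has $n$ independent power series solutions at $\zeta$. Lifting the data of $\sum_{i<k}\delta^i\sigma_i$, we see that \eqref{Lk} has a power series solution at $\zeta$. Expand $h_k$ in a $\bC$-basis of $\cO$; it has finitely many components, which lie in $\bC[S]$. For each of them, all solutions of \eqref{Lk} are holomorphic at every $\zeta$. They are therefore entire, and so they are polynomials.

In particular, the kernel of $L$ is an $n$-dimensional space of polynomials. Their degrees take $n$ distinct values, which must be the roots of $c_m$. If a solution of \eqref{Lk} has degree $j>m+k$, then $c_m(j)=0$, and we can lower the degree by subtracting an element of the kernel. So we can achieve $\deg\sigma_k\le m+k$. If $c_m(m+k)=0$, then we can also prescribe the coefficient $a_{m+k}$ of $S^{m+k}$ in $\sigma_k$.

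By the degree bounds, $\delta^m\tau$ is a power series in $\varphi$ and $\delta$. Setting $\delta=0$ gives the required solution $\sum_{j\ge m}a_j\varphi^j$.

b) By a) and \eqref{cm}, all roots of $K_m$ are integers for $m<n/2$. For $n=8$ this fails for $K_2(t)=t^2-t-16$. For $n\ge10$ we use
\[
K_4(t)=t(t-1)(t-2)(t-3)-12n\,t(t-1)+12n(n-1).
\]
We have $K_4(1)>0$ and $K_4(\sqrt{2n-1})=(n-1)(10-8n)<0$, so there is a root $t_0$ with $1<t_0<\sqrt{2n-1}$. Subtracting $K_4(t_0)=0$, we find
\[
K_4(1-t_0)=t_0(t_0-1)(8t_0-4)>0,\qquad K_4(-t_0)=12t_0(t_0^2-2n+1)<0 .
\]
So another root lies strictly between $-t_0$ and $1-t_0$. It cannot be an integer if $t_0$ is.
\end{proof}

Theorems \ref{main} and \ref{branches} together give the following.

\begin{corollary}
For a non-degenerate bilinear equation, formula \eqref{hirota} gives a solution for all $N$ if and only if every branch passes the Painlev\'e test. Both conditions are equivalent to the identity $C_{2n-2}=0$.
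\end{corollary}

\section{Polynomial tau-functions}\label{S5}

\subsection{Deformations of a linear tau-function}
The linear function $\tau^0=a\cdot x$ solves \eqref{bil} if and only if $P_2(a)=0$. We say that $\tau^0$ is \emph{unobstructed} if, for every surjection $\Lambda\to\Lambda'$ of finite-dimensional local $\bC$-algebras, every solution in $\Lambda'[x]$ that reduces to $\tau^0$ lifts to a solution in $\Lambda[x]$. For the KP and BKP equations one can take for $\tau^0$ the first time variable.

\begin{theorem}\label{poly}
Let $P$ be even, irreducible and not homogeneous, with $P(0)=0$, and let $P_2(a)=0\neq P_n(a)$. Then \eqref{bil} passes the Painlev\'e test if and only if the polynomial tau-function $a\cdot x$ is unobstructed.
\end{theorem}

By Section \ref{rc3} a) we may take $s=a\cdot x$. Let a prime denote the derivative with respect to $\xi_1$. The linearization of \eqref{bil} at $\tau^0=s$ is $2L$, where now
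\[
L\sigma=P(D)\,s\cdot\sigma=sP(\partial)\sigma-P'(\partial)\sigma .
\]

\begin{lemma}\label{image}
If a polynomial $h\in\bC[x]$ lies in $L\,\bC[y][[s]]$, then it lies in $L\,\bC[x]$.
\end{lemma}
\begin{proof}
We have $P(\partial)L\sigma=sP(\partial)^2\sigma$, so $P(\partial)h$ vanishes at $s=0$. The pairing $\langle F,\sigma\rangle=(F(\partial)\sigma)(0)$ identifies $\bC[[\xi]]$ with the dual space of $\bC[x]$. The transpose of $L$ is $F\mapsto PF'-P'F$. If $F$ lies in its kernel, then $F=gP$ with $g$ in the field of fractions of $\bC[[\xi_2,\dots,\xi_d]]$. The coefficient of $\xi_1^n$ in $P$ is a non-zero constant, so $g$ is a power series. Then $\langle F,h\rangle=\langle g,P(\partial)h\rangle=0$. Thus $h$ is annihilated by the kernel of the transpose, and so lies in the image of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Suppose that the test is passed. It suffices to treat a surjection whose kernel $\bC\varepsilon$ is annihilated by the maximal ideal. Lift the given solution to some $\tau\in\Lambda[x]$. Then $P(D)\,\tau\cdot\tau=\varepsilon h$ with $h\in\bC[x]$, and we must solve $2L\sigma=-h$ in polynomials. Lifting the data of the given solution from $\Lambda'[y]$ to $\Lambda[y]$, we obtain a solution $\tau+\varepsilon\sigma$ with $\sigma\in\bC[y][[s]]$. Now Lemma \ref{image} applies.

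Conversely, suppose that $\tau^0$ is unobstructed and that (P3) fails. Let $\Phi$ be the form of Lemma \ref{key} b). Any $M$ polynomials in the kernel of $L$ are the first order terms of a solution in $\Lambda_M[x]$. So $\Phi$ vanishes on their data. For $q\in V$ the function
\[
\sigma_q=\bigl(P'(q)\,s-P''(q)\bigr)e^{q\cdot x}
\]
satisfies $L\sigma_q=0$. If $q(t)$ is a holomorphic arc in $V$ with $q(0)=0$, then the Taylor coefficients of $\sigma_{q(t)}$ in $t$ are polynomials in the kernel of $L$. Hence the polynomial function $\Phi(\bd(\sigma_{q_1}),\dots,\bd(\sigma_{q_M}))$ on $V^M$ vanishes along all arcs through the origin. Since $V$ is irreducible, it vanishes identically.

For general $\kappa$, the $n$ points $q=(\lambda,\kappa)$ of $V$ are distinct and satisfy $P'(q)\neq0$. So the functions $e^{-\kappa\cdot y}\sigma_q/s$ form a basis of solutions of $L_\kappa v=0$. By Lemma \ref{key} c) we get $\Phi=0$, a contradiction.
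\end{proof}

\subsection{Families of polynomial tau-functions}
The long-wave limit of \cite{AS} turns solitons into polynomials. The following form of it needs no formulas.

\begin{corollary}
Let an equation as in Theorem \ref{main} pass the Painlev\'e test. Then for every $N$ its polynomial tau-functions, taken up to a constant factor, contain an algebraic family of dimension at least $N$.
\end{corollary}
\begin{proof}
Let $m$ run over $\{0,\dots,\deg T\}^N$, a set of $K$ elements. Choose a holomorphic arc $p(t)$ in $V^N$ with $p(0)=0$ such that, for small $t\neq0$, the coefficients of $\tau_N$ are finite and the covectors $m\cdot p(t)$ are distinct. Let $U_t$ be the span of the functions $e^{(m\cdot p(t))\cdot x}$.

These spaces have a basis that is holomorphic in $(t,x)$ and stays independent at $t=0$. To get one, whenever a linear combination of the basis vectors vanishes at $t=0$, replace one of them by this combination divided by $t$. The process stops, since each step lowers the order in $t$ of a fixed non-zero minor of Taylor coefficients. The limit space $U_0$ is annihilated by all $\partial_j^K$, so it consists of polynomials.

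For $t\ne0$, the projective variety of tau-functions in $\mathbb P(U_t)=\mathbb P^{K-1}$ contains the $N$-dimensional family $\tau_N(c_1z_1,\dots,c_Nz_N)$. So it meets every linear subspace of codimension $N$. By compactness the same holds for $t=0$, and the claim follows.
\end{proof}

\section{A Lax pair for Hietarinta's equation}\label{S6}

Up to reductions, the list of \cite{H87} consists of the KP, BKP and Hirota--Satsuma--Ito equations, together with
\begin{equation}\label{H}
\bigl(D_x^4-D_xD_t^3+aD_x^2+bD_xD_t+cD_t^2\bigr)\,\tau\cdot\tau=0,
\end{equation}
see \cite[Section 4.1]{H97}. The first three belong to the hierarchies of \cite{JM}. Equation \eqref{H} passes the Painlev\'e test \cite{GRH}, so Theorem \ref{main} applies to it whenever it is non-degenerate. We show that it also has a Lax pair, made of two third order operators of the kind that occurs in the linear problem of BKP.

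Put
\[
u=2\log\tau+\tfrac{a}{12}x^2-\tfrac c3xt-\tfrac b6t^2,\qquad
F=u_{xxxx}-u_{xttt}+3u_{xx}^2-3u_{xt}u_{tt}.
\]
Then \eqref{H} reads $F=a^2/12-bc/3$. For $\lambda\in\bC$ let
\begin{align*}
\mathcal A&=2\partial_x^3+\partial_t^3+6(u_{xx}-\lambda)\partial_x+3u_{tt}\partial_t,\\
\mathcal B&=\partial_x^2\partial_t+2u_{xt}\partial_x+(u_{xx}+\lambda)\partial_t .
\end{align*}

\begin{theorem}
\begin{enumerate}[label=\alph*)]
\item For every function $u$ and every $\lambda$,
\[
[\mathcal A,\mathcal B]=3u_{xxt}\,\mathcal A-(6u_{xxx}+3u_{ttt})\,\mathcal B+2(F_x\partial_t-F_t\partial_x).
\]
\item The system $\mathcal A\psi=\mathcal B\psi=0$ has nine independent local solutions if and only if $F$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $X$ and $Y$ be the first order parts of $\mathcal A$ and $\mathcal B$. Put $\alpha=3u_{xxt}$ and $\beta=6u_{xxx}+3u_{ttt}$. By the Leibniz rule, in which the second order terms cancel,
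\begin{align*}
[2\partial_x^3+\partial_t^3,Y]+[X,\partial_x^2\partial_t]
&=\alpha(2\partial_x^3+\partial_t^3)-\beta\,\partial_x^2\partial_t+2(F^{(1)}_x\partial_t-F^{(1)}_t\partial_x),\\
[X,Y]&=\alpha X-\beta Y+2(F^{(2)}_x\partial_t-F^{(2)}_t\partial_x),
\end{align*}
where $F^{(1)}=u_{xxxx}-u_{xttt}$ and $F^{(2)}=3u_{xx}^2-3u_{xt}u_{tt}$. Adding these identities gives a).

b) The symbols $2\xi^3+\eta^3$ and $\xi^2\eta$ are coprime. So the quotient of $\bC[\xi,\eta]$ by them has dimension nine, and their relations are generated by the obvious one. A solution is therefore determined by nine of its derivatives at a point, among them $\psi_x$ and $\psi_t$.

If $F$ is constant, then by a) the obvious relation lifts to a relation between $\mathcal A$ and $\mathcal B$. Hence the symbols of the left ideal $(\mathcal A,\mathcal B)$ are generated by these two symbols, and the system is a flat connection of rank nine. Conversely, by a) every solution satisfies $F_x\psi_t=F_t\psi_x$. If there are nine independent solutions, then $\psi_x$ and $\psi_t$ can be prescribed at any point, and so $F_x=F_t=0$.
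\end{proof}

As usual, the Lax pair determines the bilinear equation up to a constant of integration, here the value of $F$. The parameter $\lambda$ is a spectral parameter: for $u=0$, the function $\psi=e^{\xi x}$ with $\xi\neq0$ is a solution exactly when $\xi^2=3\lambda$.

\end{document}
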